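\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbf N}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cS}{\overline{\mathcal S}}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\re}{Re}

\title{The formula for all limits of $\N$-soliton solutions\\ to the Kaup--Kupershmidt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\N$-soliton solution formula for the Kaup--Kupershmidt equation is extended to a formula whose input is an arbitrary finite positive measure of compact support on the real axis. Measures with $\N$ atoms give precisely the $\N$-soliton solutions. General measures give precisely the limits of soliton solutions with bounded wave numbers, and each limit arises from exactly one measure. It is also shown that every $\N$-soliton solution satisfies the sharp bound $0<Q\le\max_j p_j^2$, whatever the number and the positions of the solitons. The limits are global, bounded, real-analytic solutions that need not decay, and they form a compact set for each bound on the wave numbers. These results are the analog, for a third-order Lax operator, of the theorems of Lundina and Marchenko for the Korteweg--de Vries equation.
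\end{abstract}

\noindent{\bf AMS Subject Classification (2020):} 35C08, 35Q53, 37K15, 47A62

\noindent{\bf Keywords:} Kaup--Kupershmidt equation, $\N$-soliton solution formula, limits of soliton solutions, Marchenko parametrization, operator Riccati equation

\section{Introduction}

This paper is concerned with real-valued solutions to the Kaup--Kupershmidt equation \cite{K1980}
\begin{equation}\label{KK}
Q_t+Q_{xxxxx}+\frac{25}{2}\,Q_xQ_{xx}+5\,Q\,Q_{xxx}+5\,Q^2Q_x=0,\qquad x,t\in\R.
\end{equation}
Aktosun, Ercan, and Unlu \cite{AEU} have recently expressed its $\N$-soliton solution as $Q=3(\ln\tau)_{xx}$, where $\tau$ is an explicit sum of $4^{\N}$ exponentials determined by $\N$ wave numbers $p_j$ and $\N$ positive constants $c_j$. Our goal is to remove the restriction to finitely many solitons. We determine everything that can be obtained from that formula as $\N\to\infty$ when the $p_j$ stay bounded and the $c_j$ vary in any manner, and we give one formula for all the resulting solutions.

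The finite case has a long history. Kaup \cite{K1980} found the solitary wave, Hereman and Nuseir \cite{HN} treated $\N=2,3$, and Parker \cite{P} treated $\N=4$ and proposed an iteration for larger $\N$. Determinants of Gram or Cauchy type arise when \eqref{KK} is viewed as a reduction of the CKP hierarchy \cite{DJKM}. For these we refer to Loris \cite{Lo}, Musette and Verhoeven \cite{MV}, and Fu and Nijhoff \cite{FN}, whose linear integral equation also admits general integration measures. The sum in \cite{AEU} is the expansion of such a determinant. To our knowledge, neither an estimate independent of $\N$ nor a description of the limits has been available for \eqref{KK}.

For the KdV (Korteweg--de Vries) equation both questions have classical answers. Lundina \cite{Lu} proved that reflectionless potentials with a common lower bound on the spectrum form a precompact set. Marchenko \cite{M1991} parametrized the closure of that set by measures and solved the KdV equation on it. Further developments are in \cite{GKZ,Ko,HMM}, and the relation to soliton gases is discussed in \cite{DZZ,Ry}. Marchenko's measure is the one representing a Weyl function of the Schr\"odinger operator, and any measure of compact support can occur. The Lax operator for \eqref{KK} is $\partial_x^3+Q\,\partial_x+\frac12Q_x$. On a half line it has unequal deficiency indices, so there is no self-adjoint half-line problem to supply such a measure.

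We proceed differently. We encode a solution by a bounded operator $B$ that satisfies a quadratic identity with a rank-one right-hand side. This identity gives the bounds at once, and it survives limits. The main difficulty is the converse, namely to approximate an infinite-dimensional solution of the identity by exact finite-dimensional ones. We show that the underlying space splits into two complex-conjugate halves whose angle is always at least $\pi/3$. One half is described by an unconstrained measure, and the measure can then be discretized.

Several of our tools are borrowed. Generating solutions from operator equations with a rank-one condition goes back to Marchenko \cite{M1988}, and matrix Riccati systems were used for the CKP hierarchy by Dimakis and M\"uller-Hoissen \cite{DMH}. Restricting to invariant subspaces an identity in which all adjoints stand on the left is a standard device of Agler's model theory \cite{Ag}. The idea of using measures as coordinates on the closure is Marchenko's \cite{M1991}.

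The paper is arranged in the following way. Section~\ref{s2} contains the formula and the three main theorems. In Section~\ref{s3} we verify that the formula solves \eqref{KK}, and in Section~\ref{s4} we show that it reduces to the formula of \cite{AEU} in finite dimensions. In Section~\ref{s5} we attach a measure to each solution, and in Section~\ref{s6} we pass to the limit. Section~\ref{s7} contains two examples and some closing remarks.

\section{The solution formula}\label{s2}

We state the results first and postpone all proofs. Let $0<p_1<\dots<p_\N$ and $c_j>0$. As in \cite{AEU}, we put
\begin{equation}\label{Ajl}
A^-_{jl}:=\frac{(p_j-p_l)^2}{p_j^2+p_jp_l+p_l^2},\qquad
A^+_{jl}:=\frac{p_j^2-p_jp_l+p_l^2}{(p_j+p_l)^2},
\end{equation}
so that $A^+_{jj}=1/4$. Consider the $2\N$ indices $a=(j,\pm)$, and let $y_a:=c_je^{p_jx-p_j^5t}$. For $a=(j,\pm)$ and $b=(l,\pm)$, let $A_{ab}$ be $A^-_{jl}$ if the two signs agree and $A^+_{jl}$ if they differ. The $\N$-soliton solution of \cite{AEU} is
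\begin{equation}\label{tau}
Q=3(\ln\tau)_{xx},\qquad \tau=\sum_{J}\ \prod_{a\in J}y_a\prod_{\{a,b\}\subset J}A_{ab},
\end{equation}
where $J$ runs over all sets of indices and the last product is over pairs with $a\ne b$. We regard $Q\equiv0$ as the case $\N=0$. We write $\mathcal S_R$ for the set of all solutions \eqref{tau}, for all $\N$, with every $p_j\le R$. We write $\cS_R$ for the set of pointwise limits on $\R^2$ of sequences in $\mathcal S_R$.

A dagger denotes the adjoint, an overbar on a number or a vector denotes the complex conjugate, and $[X,Y]:=XY-YX$. Inner products are linear in the first entry, and $vv^\dagger$ is the operator $h\mapsto\ip hv\,v$.

Let $B$ be a bounded operator on a real Hilbert space $H$, and let $v\in H$. We call $(B,v)$ an \emph{admissible pair} if
\begin{equation}\label{adm}
B^\dagger B-B^2-(B^\dagger)^2=vv^\dagger.
\end{equation}
For such a pair we define
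\[
K:=B-B^\dagger,\qquad T:=B+B^\dagger,\qquad P:=(-3K^2)^{1/2},\qquad \Omega:=xP-tP^5.
\]
Our solution formula is
\begin{equation}\label{formula}
Q(x,t)=3\,\big\|D(x,t)^{-1}v\big\|^2,\qquad D(x,t):=\cosh\frac{\Omega}{2}-T\,P^{-1}\sinh\frac{\Omega}{2}.
\end{equation}
Here $P^{-1}\sinh(\Omega/2)$ is defined by its power series, so $P$ need not be invertible.

\begin{theorem}\label{T1}
For every admissible pair, $D(x,t)$ is invertible for all real $x$ and $t$. The function \eqref{formula} is a real-analytic solution to \eqref{KK} on $\R^2$, and
\begin{equation}\label{bounds}
0\le Q\le\|P\|^2,\qquad |\partial_x^j\partial_t^lQ|\le C_{jl}\,\|P\|^{2+j+5l},
\end{equation}
with absolute constants $C_{jl}$. The finite-dimensional pairs yield exactly the solutions \eqref{tau}. Every solution \eqref{tau} with $\N\ge1$ satisfies $0<Q\le p_\N^2$, and the upper bound is attained when $\N=1$.
\end{theorem}

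\begin{theorem}\label{T2}
For each $R>0$, the set $\cS_R$ consists exactly of the solutions \eqref{formula} with $\|P\|\le R$. It is compact in the topology of locally uniform convergence of all derivatives, and pointwise convergence in $\cS_R$ implies convergence in that topology. An element of $\bigcup_R\cS_R$ is determined within that set by its initial profile $Q(\cdot,0)$.
\end{theorem}

Next we solve \eqref{adm} in terms of a free parameter. Let $\sigma$ be any finite positive Borel measure of compact support on $\R$. Let $T_\sigma$ be multiplication by the variable in the complex space $L^2(\sigma)$, and let $\mathbf 1$ be the constant function. We construct a pair in three steps.

\begin{enumerate}
\item[(i)] Let $Y$ be the bounded nonnegative operator on $L^2(\sigma)$ that solves the Riccati equation
\begin{equation}\label{ric}
Y^2+\frac i2\,[Y,T_\sigma]=\frac34\,T_\sigma^2+\mathbf 1\mathbf 1^\dagger,
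\end{equation}
and put $V:=\frac12T_\sigma+iY$.

\item[(ii)] For $h\in L^2(\sigma)$ put $f_h(\zeta):=\ip{e^{i\zeta V}h}{\mathbf 1}$, and define the symmetric bilinear form
\begin{equation}\label{Gamma}
\Gamma(h,g):=\int_0^\infty\!\!\int_0^\infty f_h(\zeta)\,f_g(\bar\zeta)\,da\,db,\qquad \zeta=ae^{i\pi/6}+be^{-i\pi/6}.
\end{equation}
Let $H$ be $L^2(\sigma)$, regarded as a real vector space, with the inner product
\begin{equation}\label{newip}
(h,g):=2\re\big[\ip hg+\Gamma(h,g)\big].
\end{equation}

\item[(iii)] Put $B:=\frac13(V+2V^\dagger)$, with the adjoint taken in $H$. Let $v\in H$ be the vector such that $(h,v)=\frac{2}{\sqrt3}\re\ip h{\mathbf 1}$ for all $h$.
\end{enumerate}

We let $Q_\sigma$ denote the function \eqref{formula} for this pair, and we let $R_\sigma$ denote the corresponding value of $\|P\|$.

\begin{theorem}\label{T3}
For every $\sigma$ as above, \eqref{ric} has a unique bounded nonnegative solution, and steps {\rm(i)--(iii)} yield an admissible pair. Moreover:
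\begin{enumerate}
\item[\rm(a)] The map $\sigma\mapsto Q_\sigma$ is a bijection from the finite positive measures of compact support onto $\bigcup_R\cS_R$.
\item[\rm(b)] $Q_\sigma$ is an $\N$-soliton solution if and only if the support of $\sigma$ has exactly $\N$ points.
\item[\rm(c)] $Q_\sigma\in\cS_R$ if and only if $R\ge R_\sigma$. If $m:=\sigma(\R)$ and $[-s,s]$ is the smallest symmetric interval supporting $\sigma$, then
\begin{equation}\label{Rsigma}
\max\{s,\sqrt m\}\le R_\sigma\le2\sqrt{s^2+m}.
\end{equation}
\item[\rm(d)] For measures supported in a common bounded interval, $\sigma_n\to\sigma$ weakly if and only if $Q_{\sigma_n}\to Q_\sigma$ locally uniformly.
\end{enumerate}
\end{theorem}

\section{The verification of the formula}\label{s3}

In this section we prove the assertions of Theorem~\ref{T1} on general pairs, and we show that $Q$ essentially determines the pair. By substituting the definitions of $K$ and $T$, we see that \eqref{adm} is equivalent to each of
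\begin{equation}\label{equiv}
BB^\dagger+vv^\dagger=-K^2,\qquad B^2-BK+K^2=-vv^\dagger,\qquad T^2+[K,T]=P^2-4vv^\dagger.
\end{equation}
The first identity gives $\|B\|\le\|K\|$ and $\|v\|\le\|K\|$. Testing the third on approximate eigenvectors of $T$, for which the commutator term tends to zero, we get
\begin{equation}\label{TP}
\|T\|\le\|P\|.
\end{equation}
Multiplying the second identity by $B$ on the left and by $K$ on the right, and adding the two results, we get
\begin{equation}\label{cube}
B^3+K^3=-Bvv^\dagger-vv^\dagger K.
\end{equation}

\begin{enumerate}
\item[(a)] \emph{Invertibility and bounds.} Let $\Psi:=D\exp\left(-\frac12xK-\frac92tK^5\right)$. The exponential factor is orthogonal. Since $D_{xx}=-\frac34DK^2$ and $D_t=-9D_xK^4$, we have
\begin{equation}\label{Psi}
\Psi_{xx}+\Psi_xK+\Psi K^2=0,\qquad \Psi_t=-9(\Psi_x+\Psi K)K^4,
\end{equation}
with $\Psi=I$ and $\Psi_x=-B$ at the origin. We claim that
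\begin{equation}\label{cons}
\Psi_x\Psi^\dagger-\Psi\Psi_x^\dagger+\Psi K\Psi^\dagger=0,\qquad
\Psi_x\Psi_x^\dagger+\Psi K^2\Psi^\dagger=-vv^\dagger.
\end{equation}
Both identities hold at the origin. The $x$-derivatives of the left-hand sides vanish by the first equation in \eqref{Psi} and $K^\dagger=-K$. In the $t$-derivatives, the term $\Psi_xK^4$ of $\Psi_t$ produces the same cancellation with a factor $K^4$ inserted in the middle. The contributions of $\Psi K^5$ cancel because $K^5$ is skew-adjoint and commutes with $K$. This proves \eqref{cons}.

Wherever $\Psi$ is invertible, we put $\cB:=-\Psi^{-1}\Psi_x$ and $u:=\Psi^{-1}v$. By \eqref{cons} we have $\cB-\cB^\dagger=K$ and $\cB\cB^\dagger+uu^\dagger=-K^2$. Thus $(\cB,u)$ is admissible with the same $K$, and $\|\cB\|,\|u\|\le\|K\|$. From \eqref{Psi} we obtain
\[
(\Psi^{-1})_x=\cB\,\Psi^{-1},\qquad(\Psi^{-1})_t=-9\,\cB^\dagger K^4\,\Psi^{-1}.
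\]
By Gronwall's inequality, $\|\Psi^{-1}\|$ cannot blow up along a segment issuing from the origin. Hence $\Psi$ and $D$ are invertible everywhere. As $D$ is entire in $x$ and $t$, the function $Q=3\|u\|^2$ is real analytic, and $Q\le3\|K\|^2=\|P\|^2$. Using \eqref{Psi} and \eqref{equiv}, we also get
\begin{equation}\label{flow}
\cB_x=\cB^2-\cB K+K^2=-uu^\dagger,\qquad u_x=\cB u,\qquad u_t=-9\,\cB^\dagger K^4u.
\end{equation}
It follows that $\partial_x^jQ$ is a fixed homogeneous expression of degree $j+2$ in $\cB$ and $u$, which gives \eqref{bounds} for $l=0$. The case $l>0$ follows from \eqref{KK}, which we verify next.

\item[(b)] \emph{The differential equation.} Let $g_{jl}:=\ip{\cB^ju}{\cB^lu}$, $a_j:=g_{j0}$, and $q:=a_0=Q/3$. From \eqref{adm} and \eqref{flow} we have
\begin{gather}
g_{j+1,l+1}-g_{j+2,l}-g_{j,l+2}=a_ja_l,\label{rec}\\
\partial_xg_{jl}=g_{j+1,l}+g_{j,l+1}-\sum_{n<j}a_{j-1-n}\,g_{nl}-\sum_{n<l}a_{l-1-n}\,g_{jn}.\label{der}
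\end{gather}
Three instances of \eqref{rec} are
\[
g_{11}=2a_2+q^2,\qquad g_{22}=2g_{31}+a_1^2,\qquad g_{31}-a_4=g_{22}+qa_2.
\]
Applying \eqref{der} in turn to $g_{00}$, $g_{10}$, and $g_{11}$, we find
\[
a_1=\tfrac12q_x,\qquad a_2=\tfrac16q_{xx},\qquad g_{11}=\tfrac13q_{xx}+q^2,\qquad g_{21}=\tfrac16q_{xxx}+\tfrac32qq_x.
\]
Applying it to $g_{21}$ gives $\partial_xg_{21}=\frac32g_{22}-\frac32a_1^2-qg_{11}-qa_2$, and hence
\[
g_{22}=\tfrac19q_{xxxx}+\tfrac54q_x^2+\tfrac43qq_{xx}+\tfrac23q^3.
\]
Since $\ip{Ku}u=0$, \eqref{cube} yields $-K^3u=\cB^3u+q\,\cB u$. Therefore
\[
\ip{K^4u}u=\ip{\cB^3u+q\,\cB u}{\cB u-\cB^\dagger u}=g_{31}-a_4+q(g_{11}-a_2)=g_{22}+qg_{11},
\]
which we can write as
\begin{equation}\label{flux}
27\ip{K^4u}u=Q_{xxxx}+5QQ_{xx}+\tfrac{15}4Q_x^2+\tfrac53Q^3.
\end{equation}
On the other hand, \eqref{flow} gives $Q_t=-54\ip{K^4u}{\cB u}=-27\,\partial_x\ip{K^4u}u$. Together with \eqref{flux}, this is \eqref{KK}.

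\item[(c)] \emph{The minimal part.} Let $H_1$ be the closed span of the vectors $B^nv$ with $n\ge0$. By \eqref{cube}, $H_1$ is invariant under $K^3$. By the spectral theorem, the skew-adjoint operator $K$ is a norm limit of odd real polynomials in $K^3$. Hence $H_1$ is invariant under $K$ and under $B^\dagger=B-K$, that is, $H_1$ reduces $B$. The restriction of the pair to $H_1$ is admissible and yields the same $Q$. We call it the \emph{minimal part}, and we call the pair \emph{minimal} if $H_1=H$. Thus a pair is minimal exactly when no nonzero subspace reducing $B$ is orthogonal to $v$.

\item[(d)] \emph{The profile $Q(\cdot,0)$ determines the minimal part up to orthogonal equivalence.} Suppose that two pairs have the same profile. We show by induction on $j+l$ that their functions $g_{jl}(\cdot,0)$ agree. This is clear for $j+l\le1$. Let $n\ge2$, assume it for $j+l<n$, and let $d_j$ be the difference of the two functions $g_{j,n-j}$. From \eqref{der} we get $d_j+d_{j+1}=0$, and from \eqref{rec} we get $d_{j+1}=d_j+d_{j+2}$. These relations force all $d_j$ to vanish. Consequently, the vectors $B^nv$ have the same Gram matrix for the two pairs, and matching them defines the equivalence.
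\end{enumerate}

\section{The $\N$-soliton solutions}\label{s4}

We now complete the proof of Theorem~\ref{T1}. Consider a finite-dimensional pair, which we may take to be minimal. We put
\[
A:=\tfrac12(P+K),\qquad Z:=\tfrac12(P+T)=B+A^\dagger.
\]
Then $A$ is normal, $A+A^\dagger=P$, and $A^\dagger A=-K^2$. The first identity in \eqref{equiv} becomes
\begin{equation}\label{Z}
ZA+A^\dagger Z-Z^2=vv^\dagger.
\end{equation}

Both $K$ and $Z$ are invertible. Indeed, if $Kh=0$, then \eqref{equiv} gives $B^\dagger h=0$ and $\ip hv=0$. Then $Bh=0$ as well, and $h=0$ by minimality. If $Zh=0$, then \eqref{Z} gives first $\ip hv=0$ and then $ZAh=0$. Thus $\ker Z$ is invariant under the normal matrix $A$, so it reduces $A$ and $B$, and it is trivial by minimality.

Let $f:=Z^{-1}v$ and $C:=Z^{-1}-P^{-1}$. Then \eqref{Z} is equivalent to $AC+CA^\dagger=ff^\dagger$, whose unique solution is
\begin{equation}\label{C}
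C=\int_{-\infty}^0e^{rA}ff^\dagger e^{rA^\dagger}dr.
\end{equation}
The orthogonal complement of the span of the vectors $A^nf$ reduces $A$, and $C$ vanishes on it. It therefore reduces $Z$ and $B$ and is orthogonal to $v$. Hence $f$ is cyclic for $A$. It follows that the eigenvalues of $A$ are simple and have the form
\[
\alpha_a=\frac{p_j}{\sqrt3}\,e^{\pm i\pi/6},\qquad a=(j,\pm),\quad 0<p_1<\dots<p_\N,
\]
where $\dim H=2\N$ and the $p_j$ are the eigenvalues of $P$. In an orthonormal eigenbasis of $A$, the numbers $c_j:=|f_{(j,+)}|^2=|f_{(j,-)}|^2$ are positive and $C_{ab}=f_a\bar f_b/(\alpha_a+\bar\alpha_b)$.

Substituting $T=2Z-P$ in \eqref{formula}, we obtain
\[
D=Z\left(I+CPe^{\Omega}\right)P^{-1}e^{-\Omega/2}.
\]
By \eqref{flow} we have $(\ln|\det\Psi|)_{xx}=-\operatorname{tr}\cB_x=\|u\|^2$, so that $Q=3\big(\ln\det(I+CPe^\Omega)\big)_{xx}$. By Cauchy's determinant formula, the principal minor of $CPe^\Omega$ with index set $J$ equals
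\[
\prod_{a\in J}y_a\prod_{\{a,b\}\subset J}\frac{|\alpha_a-\alpha_b|^2}{|\alpha_a+\bar\alpha_b|^2}.
\]
The last quotient is $A^-_{jl}$ for equal signs and $A^+_{jl}$ for opposite signs. Summing over $J$ gives \eqref{tau}.

Conversely, let $\{p_j,c_j\}_{j=1}^\N$ be given. We choose a real skew-symmetric matrix $K$ with the eigenvalues $\pm ip_j/\sqrt3$ and a real vector $f$ with $|f_{(j,\pm)}|^2=c_j$. We define $C\ge0$ by \eqref{C}, and we set $Z:=(C+P^{-1})^{-1}$, $v:=Zf$, and $B:=Z-A^\dagger$. Then $B-B^\dagger=K$ and \eqref{Z} holds, so the pair is admissible and yields \eqref{tau}. It is minimal, because a subspace that reduces $B$ and is orthogonal to $v$ reduces $A$ and is orthogonal to $f$. Since $\|P\|=p_\N$ and $v\neq0$, we get $0<Q\le p_\N^2$. For $\N=1$ we have
\begin{equation}\label{one}
Q=\frac{3p_1^2\,(1+2\cosh\theta)}{(2+\cosh\theta)^2},\qquad\theta:=p_1x-p_1^5t+\ln\frac{c_1}2,
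\end{equation}
which equals $p_1^2$ at $\theta=0$. This proves Theorem~\ref{T1}.

\section{The measure associated with a solution}\label{s5}

Given an admissible pair, we put $V:=2B^\dagger-B$ and $w:=\sqrt3\,v$. Then $V+V^\dagger=T$ and $V-V^\dagger=-3K$, and \eqref{adm} is equivalent to each of
\begin{equation}\label{V}
V^2+V^\dagger V+(V^\dagger)^2=-ww^\dagger,\qquad VV^\dagger=T^2+ww^\dagger.
\end{equation}
In the first form all the adjoints stand on the left. That identity therefore remains true on any closed $V$-invariant subspace, with $w$ replaced by its orthogonal projection. We begin with the case in which the imaginary part of $V$ is nonnegative.

\begin{lemma}\label{L}
Let $T$ be a bounded self-adjoint operator on a complex Hilbert space, and let $w$ be a vector. For a bounded self-adjoint $Y$, the operator $V=\frac12T+iY$ satisfies \eqref{V} if and only if
\begin{equation}\label{ric2}
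Y^2+\tfrac i2[Y,T]=\tfrac34T^2+ww^\dagger.
\end{equation}
There is at most one solution $Y\ge0$. For such a solution, $\|e^{i\zeta V}\|\le1$ when $|\arg\zeta|\le\pi/3$, and the form \eqref{Gamma} built from $f_h(\zeta):=\ip{e^{i\zeta V}h}w$ converges absolutely and satisfies
\begin{equation}\label{half}
|\Gamma(h,g)|\le\tfrac12\|h\|\,\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
The equivalence follows by expanding $VV^\dagger$. Suppose that $Y_j^2+\frac i2[Y_j,T]=C_j$ for $j=1,2$, where the $Y_j$ are self-adjoint, $Y_2\ge0$, and $C_1\le C_2$. For $\Delta:=Y_1-Y_2$ we have
\[
\Delta^2+\Delta Y_2+Y_2\Delta+\tfrac i2[\Delta,T]\le0.
\]
If the top $c$ of the spectrum of $\Delta$ were positive, testing on approximate eigenvectors would give $c^2\le0$. Hence $Y_1\le Y_2$. This proves uniqueness. The choice $Y_1=\frac{\sqrt3}2|T|$ shows that a nonnegative solution obeys $Y\ge\frac{\sqrt3}2|T|$. The real part of the operator $i\zeta V$ is then nonpositive for $|\arg\zeta|\le\pi/3$, which gives the contraction property.

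Let $E(a,b):=\|e^{i\zeta V}h\|^2$ with $\zeta=ae^{i\pi/3}+be^{-i\pi/3}$. By \eqref{V} we have $E_{ab}=|f_h(\zeta)|^2$. We integrate over a rectangle $[0,a]\times[0,b]$ and use $E(a,b)\le E(a,0)$ to obtain
\begin{equation}\label{big}
\frac2{\sqrt3}\iint_{|\arg\zeta|<\pi/3}|f_h|^2\,dA\le\|h\|^2,
\end{equation}
where $dA$ is the area measure. Thus $F(z):=e^zf_h(e^z)$ is holomorphic and square integrable in the strip $|\operatorname{Im}z|<\pi/3$. By the Paley--Wiener theorem, $I(\phi):=\int_\R|F(r+i\phi)|^2dr$ has the form $\int_\R e^{-2\phi\xi}|\hat F(\xi)|^2d\xi$, and so it is convex. Hence $I(\phi/2)+I(-\phi/2)\le I(\phi)+I(-\phi)$. Integrating in $\phi$ shows that the sector $|\arg\zeta|<\pi/6$ carries at most half of the integral in \eqref{big}. In \eqref{Gamma} we have $da\,db=\frac2{\sqrt3}\,dA$, so the Cauchy--Schwarz inequality yields \eqref{half}.
\end{proof}

We now analyze an arbitrary admissible pair in the complexification $H_{\mathbb C}$ of $H$.

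\begin{enumerate}
\item[(a)] \emph{The two halves.} Let $H_*:=\ker V^\dagger$. By the second identity in \eqref{V}, the operators $T$ and $V$ vanish on $H_*$, and $w\perp H_*$. We define
\[
H_\pm:=\{h\in H_{\mathbb C}:\ e^{\pm irV}h\to0\text{ as }r\to+\infty\}.
\]
These subspaces are $V$-invariant and orthogonal to $H_*$, and $H_-$ is the complex conjugate of $H_+$. For any $h$, with $y:=e^{irV}h$, we get from \eqref{V} that
\begin{equation}\label{convex}
\frac{d^2}{dr^2}\|y\|^2=|\ip yw|^2+3\|Vy\|^2\ge0.
\end{equation}
A convex function that tends to zero at $+\infty$ is nonincreasing. Hence $e^{irV}$ is a contraction on $H_+$ for $r\ge0$, and in particular $H_+$ is closed.

\item[(b)] \emph{The measure.} Let $V_+$ be the restriction of $V$ to $H_+$, let $T_+$ be the compression of $T$ to $H_+$, and let $w_+$ be the orthogonal projection of $w$ onto $H_+$. By (a) we have $V_+=\frac12T_++iY_+$ with $Y_+\ge0$, and Lemma~\ref{L} applies. We define \emph{the measure of the pair} to be the spectral measure $\sigma$ of $T_+$ for the vector $w_+$. In the notation of \eqref{Rsigma}, we get from \eqref{TP} and \eqref{bounds} that
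\begin{equation}\label{lower}
s\le\|T_+\|\le\|P\|,\qquad m=\|w_+\|^2\le\|w\|^2=Q(0,0)\le\|P\|^2.
\end{equation}

\item[(c)] \emph{The angle between the halves.} Let $h,g\in H_+$ and $\zeta=ae^{i\pi/6}+be^{-i\pi/6}$, and put $E(a,b):=\ip{e^{i\zeta V}h}{e^{-i\zeta V}\bar g}$. The second entry is the conjugate of $e^{i\bar\zeta V}g$, so \eqref{V} gives $E_{ab}=f_h(\zeta)f_g(\bar\zeta)$. Since $|\arg(\zeta-|\zeta|/2)|\le\pi/3$, Lemma~\ref{L} shows that $E\to0$ as $|\zeta|\to\infty$. Integrating over the quadrant, we obtain
\begin{equation}\label{cross}
\ip h{\bar g}=\Gamma(h,g).
\end{equation}
By \eqref{half} we then have $\|h+\bar g\|^2\ge\frac12(\|h\|^2+\|g\|^2)$. Thus the sum $H_++H_-$ is direct and closed.

\item[(d)] \emph{Completeness.} For real $k$ we have
\begin{equation}\label{pencil}
(k-V)(k-V^\dagger)=k^2-kT+T^2+ww^\dagger\ge\tfrac34k^2.
\end{equation}
Hence $\|(k-V)^{-1}\|\le2/(\sqrt3|k|)$ whenever the inverse exists. It exists for large $|k|$, and so by continuation for all real $k\ne0$. By a Neumann series, $k(k-V)^{-1}$ is bounded on the sectors $|\arg(\pm k)|\le\delta$ for some $\delta>0$. Fix $\rho>\|V\|$, and let $\gamma_\pm$ be the positively oriented boundary of the region $\delta<\pm\arg k<\pi-\delta$, $|k|<\rho$. For $g\in H_{\mathbb C}$ we put
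\[
h_\pm:=\frac1{2\pi i}\int_{\gamma_\pm}k\,(k-V)^{-1}g\,dk.
\]
Cauchy's theorem gives $h_++h_-=Vg$. It also shows that applying $e^{\pm irV}$ to $h_\pm$ multiplies the integrand by $e^{\pm irk}$. By dominated convergence, $h_\pm\in H_\pm$. Since the range of $V$ is dense in $H_*^\perp$, we conclude that
\begin{equation}\label{split}
H_{\mathbb C}=H_*\oplus(H_+\dotplus H_-).
\end{equation}

\item[(e)] \emph{Recovery of the pair from its measure.} Write $H_+=H_c\oplus H_0$, where $H_c$ is the cyclic subspace of $T_+$ generated by $w_+$. The reflection in $H_c$ commutes with $T_+$ and fixes $w_+$. By the uniqueness in Lemma~\ref{L}, it commutes with $Y_+$. Thus $H_c$ and $H_0$ are $V$-invariant. Again by uniqueness, $Y_+=\frac{\sqrt3}2|T_+|$ on $H_0$. For $h\in H_0$ we have $f_h\equiv0$. By \eqref{cross} and \eqref{split}, the decomposition
\[
H_{\mathbb C}=H_*\oplus H_0\oplus\overline{H_0}\oplus(H_c\dotplus\overline{H_c})
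\]
is orthogonal, where the bars denote conjugation. Each summand is $V$-invariant, and hence reduces $V$ and $B$.

The last summand contains $w$, so it contains $H_1$. Conversely, since $H_1$ reduces $V$, the space $H_+$ and the operator $T_+$ split along $H_1$ and $H_1^\perp$, and $w_+$ lies in the first part. Hence $H_c$ lies in the complexification of $H_1$. It follows that
\[
H_1=\{h+\bar h:\ h\in H_c\},
\]
and that a pair and its minimal part have the same measure.

The spectral theorem identifies $(H_c,T_+,w_+)$ with $(L^2(\sigma),T_\sigma,\mathbf 1)$, and then $Y_+$ becomes the nonnegative solution of \eqref{ric}. By \eqref{cross}, the inner product of $h+\bar h$ and $g+\bar g$ is \eqref{newip}, and we have $\ip{h+\bar h}w=2\re\ip h{w_+}$. Thus \emph{the minimal part is the pair constructed from $\sigma$ in Section~\ref{s2}}, and $Q=Q_\sigma$.

The operator $P=|V-V^\dagger|/\sqrt3$ vanishes on $H_*$ and equals $|T_+|$ on $H_0$. Therefore
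\begin{equation}\label{Pnorm}
R_\sigma\le\|P\|\le\max\{R_\sigma,\|T_+\|\}.
\end{equation}
The first inequality in \eqref{Rsigma} is \eqref{lower} for the minimal part. By \eqref{V}, the norm of $V$ on $L^2(\sigma)$ is at most $\sqrt{s^2+m}$. By \eqref{half} we have $\|h\|^2\le(h,h)\le3\|h\|^2$, so the norm of $V$ on $H_1$ is at most $\sqrt{3(s^2+m)}$. This gives the second inequality in \eqref{Rsigma}.

\item[(f)] \emph{Every measure with finitely many atoms occurs.} Suppose that the support of $\sigma$ has $\N$ points. Then \eqref{ric} is the $\N\times\N$ matrix equation $Y^2-YM-M^\dagger Y-G=0$, with $M=-\frac i2T_\sigma$ and $G\ge0$. Such an equation has a solution $Y\ge0$ for every $M$ and every $G\ge0$. This is the standard existence theorem for the algebraic Riccati equation, the pair $(M,I)$ being stabilizable \cite[Section~9.1]{LR}.

The operator in \eqref{pencil}, with $T=T_\sigma$ and $w=\mathbf 1$, is positive definite for all real $k$. For $k=0$ this holds because $\mathbf 1$ is cyclic. Hence the eigenvalues of $V$ lie in the open upper half plane, and each $f_h$ decays exponentially in $|\arg\zeta|\le\pi/6$. By \eqref{half}, the form \eqref{newip} is an inner product. We have $f_h'=if_{Vh}$, so integrating $\partial_a\partial_b[f_h(\zeta)f_g(\bar\zeta)]$ over the quadrant gives
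\[
\Gamma(V^2h,g)+\Gamma(Vh,Vg)+\Gamma(h,V^2g)=-f_h(0)f_g(0).
\]
By Lemma~\ref{L}, the same combination with $\ip\cdot\cdot$ in place of $\Gamma$ equals $-f_h(0)\overline{f_g(0)}$. Adding the two identities and taking real parts, we get
\[
(V^2h,g)+(Vh,Vg)+(h,V^2g)=-4\re f_h(0)\,\re f_g(0)=-3\,(h,v)\,(g,v).
\]
This is \eqref{V} in $H$, so the pair is admissible.

To find its measure, let $\mathcal J$ be the operator on the real space $H$ given by multiplication by $i$ in $L^2(\sigma)$. The map $\iota h:=\frac12(h-i\mathcal Jh)$ from $L^2(\sigma)$ to $H_{\mathbb C}$ is complex linear and intertwines the two actions of $V$. Because $\Gamma(\mathcal Jh,\mathcal Jh)=-\Gamma(h,h)$, it is isometric, and we also have $\ip{\iota h}w=\ip h{\mathbf 1}$. Its range has dimension $\N$ and lies in $H_+$, so it equals $H_+$. Thus the pair has the measure $\sigma$. By (e) it is minimal and has dimension $2\N$. By Section~\ref{s4}, $Q_\sigma$ is an $\N$-soliton solution with $p_\N=R_\sigma$.
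\end{enumerate}

\section{The limits of soliton solutions}\label{s6}

It is convenient to take limits of pairs by means of ultraproducts \cite{He}. Let $\mathcal U$ be a free ultrafilter on the positive integers. The ultraproduct of a sequence of Hilbert spaces is the Hilbert space of bounded sequences $(h_n)$, with the inner product $\lim_{\mathcal U}\ip{h_n}{g_n}$, taken modulo the sequences of norm zero. A bounded sequence of operators $X_n$ acts on it with the norm $\lim_{\mathcal U}\|X_n\|$. This action respects sums, products, adjoints, entire functions, and inverses. A bounded numerical sequence converges if and only if its limits along all free ultrafilters coincide.

\begin{lemma}\label{U}
Let $(B_n,v_n)$ be minimal pairs with $\sup_n\|P_n\|<\infty$, and let $Q_n$ and $\sigma_n$ be their solutions and measures. Their ultraproduct is an admissible pair with $\|P\|=\lim_{\mathcal U}\|P_n\|$ and $Q=\lim_{\mathcal U}Q_n$ pointwise. Its measure is the weak limit of $\sigma_n$ along $\mathcal U$. If all the $\sigma_n$ are supported in $[-s,s]$, then $\|T_+\|\le s$.
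\end{lemma}

\begin{proof}
The identity \eqref{adm} and the formula \eqref{formula} pass to the ultraproduct, since for fixed $x$ and $t$ the norms $\|D_n^{-1}\|$ are bounded by step (a) of Section~\ref{s3}.

Let $E$ be the ultraproduct of the spaces $H_{+,n}$. It is closed and $V$-invariant, and $e^{irV}$ is a contraction on it for $r\ge0$. By minimality we have $H_{*,n}=\{0\}$. Hence \eqref{split} and the uniform estimate following \eqref{cross} give $H_{\mathbb C}=E+\overline E$.

Let $h_-$ be the component in $H_-$ of a vector of $E$. Then $\|e^{irV}h_-\|^2$ is bounded for $r\ge0$ and tends to zero as $r\to-\infty$. It is convex by \eqref{convex}, so $h_-=0$. Thus $E\subset H_*\oplus H_+$ and $\overline E\subset H_*\oplus H_-$. Next let $h\in H_+$, and write $h=h_1+h_2$ with $h_1\in E$ and $h_2\in\overline E$. The two inclusions force $h_2\in H_*$, and hence $h_2=-\lim_{r\to+\infty}e^{irV}h_1\in E$. So $H_+\subset E$, and $E=(E\cap H_*)\oplus H_+$.

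The compression of $T$ to $E$ is therefore $0\oplus T_+$, and the projection of $w$ onto $E$ is $w_+$. These are also the ultraproducts of $T_{+,n}$ and $w_{+,n}$. Hence the moments of $\sigma_n$ converge along $\mathcal U$ to the moments of the measure of the ultraproduct. This gives weak convergence, because the supports are uniformly bounded by \eqref{lower}. Finally, minimality identifies $T_{+,n}$ with $T_{\sigma_n}$, which gives the bound on $\|T_+\|$.
\end{proof}

We can now prove Theorems~\ref{T2} and \ref{T3}.

\begin{enumerate}
\item[(a)] \emph{Every measure occurs.} Let $\sigma\neq0$ be given, with $s$ and $m$ as in \eqref{Rsigma}. (The zero measure corresponds to $H=\{0\}$.) We choose measures $\sigma_n$ with finitely many atoms, of mass $m$ and supported in $[-s,s]$, that converge weakly to $\sigma$. By steps (e) and (f) of Section~\ref{s5}, they are the measures of minimal pairs with $R_{\sigma_n}\le2\sqrt{s^2+m}$. By Lemma~\ref{U}, every ultraproduct of these pairs has the measure $\sigma$. By step (e) of Section~\ref{s5}, the construction in Section~\ref{s2} can then be carried out for $\sigma$. It yields a minimal pair with the measure $\sigma$, and \eqref{Rsigma} holds. The uniqueness of $Y$ is part of Lemma~\ref{L}.

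\item[(b)] \emph{Approximation with the exact bound.} For the same sequence and every $\mathcal U$, Lemma~\ref{U} together with \eqref{Pnorm} and \eqref{Rsigma} gives
\[
\lim_{\mathcal U}Q_{\sigma_n}=Q_\sigma,\qquad\lim_{\mathcal U}R_{\sigma_n}=\max\{R_\sigma,\|T_+\|\}=R_\sigma.
\]
Hence $Q_{\sigma_n}\to Q_\sigma$ pointwise and $R_{\sigma_n}\to R_\sigma$. Put $\lambda_n:=R_\sigma/R_{\sigma_n}$. The function $\lambda_n^2\,Q_{\sigma_n}(\lambda_nx,\lambda_n^5t)$ is a soliton solution whose largest wave number is $R_\sigma$. By \eqref{bounds}, these functions also converge to $Q_\sigma$. Thus $Q_\sigma\in\cS_R$ for all $R\ge R_\sigma$.

\item[(c)] \emph{Proof of Theorem~\ref{T2}.} A solution \eqref{formula} with $\|P\|\le R$ equals some $Q_\sigma$ with $R_\sigma\le R$, so it belongs to $\cS_R$ by (b). Conversely, the set of solutions \eqref{formula} with $\|P\|\le R$ contains $\mathcal S_R$ by Section~\ref{s4}, and it is closed under pointwise limits of sequences by Lemma~\ref{U}. Hence it equals $\cS_R$. The assertions on compactness and convergence follow from \eqref{bounds} and the Arzel\`a--Ascoli theorem. The last assertion follows from step (d) of Section~\ref{s3}.

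\item[(d)] \emph{Proof of Theorem~\ref{T3}.} We have just seen that $\sigma\mapsto Q_\sigma$ maps onto $\bigcup_R\cS_R$. By step (d) of Section~\ref{s3}, the solution determines the minimal pair, and hence $\sigma$. This proves part (a). Part (b) follows from Section~\ref{s4}, since the minimal pair has the dimension $2\dim L^2(\sigma)$. If $Q_\sigma\in\cS_R$, then $Q_\sigma$ comes from a pair with $\|P\|\le R$, and $R_\sigma\le R$ by \eqref{Pnorm}. This completes part (c).

For part (d), suppose first that $\sigma_n\to\sigma$ weakly. Then $R_{\sigma_n}$ is bounded by \eqref{Rsigma}, and Lemma~\ref{U} gives $\lim_{\mathcal U}Q_{\sigma_n}=Q_\sigma$ for every $\mathcal U$. So $Q_{\sigma_n}\to Q_\sigma$ pointwise, and hence locally uniformly. Conversely, if $Q_{\sigma_n}\to Q_\sigma$, the masses are bounded by \eqref{lower}. Any weak limit point $\sigma'$ then satisfies $Q_{\sigma'}=Q_\sigma$, so $\sigma'=\sigma$.
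\end{enumerate}

\section{The conclusion}\label{s7}

We have shown that the $\N$-soliton solution formula of \cite{AEU} is the finite-dimensional case of \eqref{formula}. We have also shown that \eqref{formula} produces all the limits of soliton solutions with bounded wave numbers and nothing else, and that those limits are freely parametrized by measures. We illustrate the results with two examples.

As the first example, let $\sigma$ be the mass $m$ placed at the origin. Then $Y=\sqrt m$ and $\Gamma(h,g)=mhg/3$. Steps (i)--(iii) give $T=0$ and $P^2=\frac32m\,I$, with $Q(0,0)=\frac32m$. Thus $Q_\sigma$ is the soliton \eqref{one} with $p_1^2=\frac32m$, whose crest is at $x=0$ when $t=0$.

The second example shows that the limits need not decay. On $-1<\xi<1$, let $\kappa(\xi)$ be the real cube root of $\xi-\xi^3$, and let $v:=\big(\sqrt3\,|\kappa|/(2\pi)\big)^{1/2}$. The function $(z^3-z)^{1/3}=z-\frac1{3z}+\cdots$ is holomorphic off $[-1,1]$, and its boundary value from above is $\frac12\kappa+i\pi v^2$. Its Cauchy representation gives
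\[
\int_{-1}^1v^2\,d\xi=\frac13,\qquad {\rm p.v.}\!\int_{-1}^1\frac{v(\xi')^2}{\xi-\xi'}\,d\xi'=\xi-\frac{\kappa(\xi)}2.
\]
Let $H$ be the real space of those $h\in L^2(-1,1)$ that satisfy $h(-\xi)=\overline{h(\xi)}$, and put
\[
B:=\frac{i\kappa}2+S,\qquad(Sh)(\xi):=i\,v(\xi)\ {\rm p.v.}\!\int_{-1}^1\frac{v(\xi')h(\xi')}{\xi-\xi'}\,d\xi'.
\]
Then $K=i\kappa$, $T=2S$, and $Bv=i\xi v$. The Poincar\'e--Bertrand formula for iterated principal values gives $S^2=\frac34\kappa^2-vv^\dagger-\frac12[K,S]$, which is the third identity in \eqref{equiv}. So the pair is admissible. The functions $\cB=e^{ix\xi}Be^{-ix\xi}$ and $u=e^{ix\xi}v$ solve the $x$-equations in \eqref{flow}, and hence $Q(x,0)=1$. By \eqref{KK} and analyticity, $Q\equiv1$. The pair is minimal because the vectors $u(x)$ span a dense subspace, and $\|P\|=\sqrt3\max|\kappa|=2^{1/3}$. After scaling, we conclude that a constant $Q_0>0$ is a limit of soliton solutions with wave numbers at most $R$ if and only if $R^2\ge2^{2/3}Q_0$.

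Our results concern real wave numbers that remain bounded. Limits with unbounded wave numbers, and solutions with complex wave numbers, are not treated here. The uniqueness in Theorem~\ref{T2} is asserted only within the class of limits. It would be of interest to extend Theorem~\ref{T3} to measures of unbounded support.

\end{document}
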